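\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Zero-cycles on generic K3 surfaces]{Degrees of zero-cycles on generic \\ K3 surfaces and hyperk\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
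\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
We determine the index of the generic polarized K3 surface, that is, the greatest common divisor of the degrees of the rational multisections of the universal family, in every degree $2d\geq 4$. It equals $2$, $6$, $8$, or $24$, according to $d$ modulo $6$. We also find the least multiples of the polarization and of the Beauville--Voisin class that are defined over the function field of the moduli space. We then compute the index of the generic fourfold of $\mathrm{K3}^{[2]}$-type, for every polarization of square at least $4$. It equals $3$, $9$, $12$, or $36$.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
A classical problem, going back to Franchetta, asks which zero-cycles can be defined rationally on a curve in terms of its moduli. For the generic curve of genus $g\geq 3$, every such cycle is a multiple of the canonical class \cite{Harer,AC}, see \cite{Mestrano} for a stronger form. This answer has two parts: there is only one cycle up to scaling, and its degree is $2g-2$.

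O'Grady \cite{OG1} proposed an analogue of the first part for K3 surfaces. It predicts that a zero-cycle on the generic polarized K3 surface is geometrically a multiple of the Beauville--Voisin class \cite{BV}. Pavic--Shen--Yin \cite{PSY} proved it in several low genera, Bergeron--Li \cite{BL} proved a cohomological version, and Fu--Laterveer--Vial \cite{FLV} extended the question to hyperk\"ahler varieties. These statements are insensitive to scaling, so they leave the second part of the problem open: \emph{which degrees occur?}

In this paper, we answer this question for K3 surfaces and for hyperk\"ahler fourfolds of $\mathrm{K3}^{[2]}$-type. Recall that the degrees of zero-cycles on a proper variety $X$ over a field are the multiples of its index $\ind(X)$.

\begin{thm}\label{K3}
Let $d\geq 2$ and let $(X,L)$ be the generic polarized K3 surface of degree $2d$, over the function field $K$ of the moduli space.
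\begin{enumerate}
\item The index of $X$ is given by
$$\begin{array}{c|cccccc}
d \bmod 6 & 0&1&2&3&4&5\\ \hline
\ind(X) & 24&6&8&6&24&2
\end{array}$$
It is also the least positive multiple of the Beauville--Voisin class represented by a cycle over $K$.
\item The group $\Pic(X)$ is generated by $\gcd(d+2,12)\cdot L$.
\end{enumerate}
\end{thm}

\begin{thm}\label{HK}
Let $d\geq 2$ and let $X$ be the generic fourfold of $\mathrm{K3}^{[2]}$-type with a polarization of square $2d$ and divisibility $\gamma$. Then $\ind(X)=ab$, where
$$a=\begin{cases}1&\textrm{if $\gamma=2$ and $d\equiv 3 \bmod 8$,}\\ 4&\textrm{otherwise,}\end{cases}
\qquad
b=\begin{cases}9&\textrm{if $3\mid d$,}\\ 3&\textrm{otherwise.}\end{cases}$$
\end{thm}

In particular, none of these universal families has a rational section.

The Chern classes of the tangent bundle show that the index divides $24$ for a K3 surface and $36$ for a fourfold; we refer to \cite{Kollar} for general results on indices. To our knowledge, the exact values had not been determined in arbitrary degree. There are two difficulties. First, no projective model is available for large $d$, and the moduli space of K3 surfaces is then of general type \cite{GHS}. Second, the polarization is only a Galois-invariant class, which need not come from a line bundle over $K$. For instance, the generic quartic surface has index $8$: it lies in a Severi--Brauer threefold, and we cannot cut it by a line.

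Our lower bounds are congruences. If one member of the family has a finite abelian group of automorphisms whose orbits all have length divisible by $N$, then every multisection has degree divisible by $N$, see Theorem \ref{congruence}. This follows from a fixed point theorem of Koll\'ar--Szab\'o \cite{RY}. A single variety with several invariant classes lies in infinitely many moduli spaces, so that a few examples are enough to treat all degrees.

For the upper bounds, we descend vector bundles, one prime at a time, using their Euler characteristics. The use of Euler characteristics to construct universal bundles is classical, see \cite{MR}. Line bundles suffice for K3 surfaces. For fourfolds, we also use the rigid bundles of ranks $4$ and $9$ discovered by O'Grady \cite{OG2}.

We end with three questions that this paper does not settle. One is O'Grady's conjecture itself, which we neither use nor prove. Another is the least degree of a closed point of $X$, which may be much larger than the index. The last is the case of $\mathrm{K3}^{[n]}$-type with $n\geq 3$.

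\medskip
\noindent
\textbf{Notations.}
We work over the complex numbers. A polarization is a primitive ample class. We denote by $q$ the Beauville--Bogomolov form on $H^2$, which is the intersection form for a K3 surface. The divisibility $\gamma$ of a primitive class $\ell$ is the positive generator of $q(\ell,H^2(\ZZ))$. In $\mathrm{K3}^{[2]}$-type, it is $1$ or $2$, and $\gamma=2$ forces $q(\ell)=2d$ with $d\equiv 3\bmod 4$.

We denote by $\cM$ the moduli stack of polarized K3 surfaces of degree $2d$, or of polarized fourfolds of $\mathrm{K3}^{[2]}$-type with invariants $(2d,\gamma)$. It is a smooth, separated, irreducible Deligne--Mumford stack. Its very general point has Picard rank one and, for $d\geq 2$, no non-trivial automorphism. We refer to \cite{Hu2,Debarre} for these facts. We write $\cX\to\cM$ for the universal family, $K=\CC(\cM)$, $X$ for the generic fiber, and $\oX=X\otimes\oK$, so that $\Pic(\oX)=\ZZ L$. An automorphism is symplectic if it fixes the holomorphic two-form. The $p$-adic valuation is $v_p$.

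\section{Congruences for multisections}

\subsection{Specialization to a symmetric fiber}
We use the following result \cite[Proposition A.2]{RY}. Let $G$ be a finite abelian group and $Y\dashrightarrow Z$ be a $G$-equivariant rational map, with $Z$ proper. If $Y$ has a smooth $G$-fixed point, then $Z$ has a $G$-fixed point.

\begin{thm}\label{congruence}
Let $(X_0,L_0)$ be a complex point of $\cM$ and $G$ be an abelian subgroup of the finite group $\Aut(X_0,L_0)$.
\begin{enumerate}
\item If all $G$-orbits in $X_0$ have length divisible by $N$, then $N$ divides $\ind(X)$.
\item If $mL\in\Pic(X)$, then $L_0^{\otimes m}$ admits a $G$-linearization.
\end{enumerate}
\end{thm}

\begin{proof}
By the local structure of Deligne--Mumford stacks \cite[Lemma 2.2.3]{AV}, there are a smooth connected $G$-variety $U$, a fixed point $o\in U$, and an \'etale map $[U/G]\to\cM$, such that the induced family $\cX_U\to U$ has fiber $X_0$ over $o$, with its given action.

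A closed point of $X$ of degree $n$ spreads out to a multisection over a dense open subset of $\cM$. Its pull-back is a $G$-equivariant rational section of the proper morphism
$$\Sym^n(\cX_U/U)\to U.$$
Let us blow up the point $o$. By properness, the resulting rational map is defined at the generic point of the exceptional divisor. It restricts to a $G$-equivariant rational map
$$\PP(T_oU)\dashrightarrow\Sym^n(X_0).$$
Since $G$ is abelian, the source has a fixed point, and so does the target. An invariant effective zero-cycle is a sum of orbits, hence $N\mid n$.

For the second statement, represent $mL$ by a divisor on $X$. Its closure in the smooth stack $\cX$ defines a line bundle, whose class on every fiber is $m$ times the polarization. Its restriction to $[X_0/G]$ is the required linearization.
\end{proof}

\begin{rem}\label{commutator}
Lift two elements $\sigma,\tau\in G$ to the line bundle $L_0$. The commutator of the lifts is a scalar, which is independent of the lifts and multiplicative in $L_0$. It is trivial for a linearized bundle. Therefore, its order divides $m$ in Theorem \ref{congruence}.
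\end{rem}

\subsection{Descent of vector bundles}
We recall a standard argument.

\begin{pro}\label{descent}
Let $E$ be a simple vector bundle on $\oX$ whose isomorphism class is Galois-invariant. The obstruction $\beta(E)\in\Br(K)$ to descending $E$ to $X$ is killed by $\chi(E)$.

Moreover, let $p$ be a prime not dividing $\chi(E)$, and let $n$ be the degree of a top-degree monomial in the Chern classes of $E$ and $T_X$. Then $v_p(\ind X)\leq v_p(n)$.
\end{pro}

\begin{proof}
Choose isomorphisms $\varphi_s\colon s^*E\to E$ for $s\in\Gal(\oK/K)$, coming from a finite extension. As $E$ is simple, we have $\varphi_s\circ s^*\varphi_t=\beta_{s,t}\,\varphi_{st}$ for scalars $\beta_{s,t}$, and this cocycle represents $\beta(E)$. The maps $\varphi_s$ act semi-linearly on the line $\det R\Gamma(\oX,E)$, with cocycle $\beta_{s,t}^{\chi(E)}$. The choice of a basis of this line shows that the latter is a coboundary.

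Let $K_p$ be the fixed field of a Sylow pro-$p$ subgroup of $\Gal(\oK/K)$. The group $\Br(K_p)$ is $p$-primary, so that $\beta(E)$ vanishes in it when $p\nmid\chi(E)$. Hence $E$ descends to a finite extension $K'/K$ of degree prime to $p$. Its Chern classes give a zero-cycle of degree $n$ on $X_{K'}$, whose push-forward to $X$ has degree $[K':K]\,n$.
\end{proof}

\subsection{Symplectic actions}
For symplectic groups, Theorem \ref{congruence} applies to any invariant class of positive square.

\begin{pro}\label{ample}
Let $G$ be a finite group of symplectic automorphisms of a compact irreducible hyperk\"ahler manifold $X_0$, and let $\ell\in H^2(X_0,\ZZ)^G$ be a primitive class with $q(\ell)>0$. There is a $G$-equivariant deformation of $X_0$ on which $\ell$ or $-\ell$ is ample. It has the same orbit lengths as $X_0$.
\end{pro}

\begin{proof}
Take an invariant K\"ahler class. The group $G$ preserves the corresponding hyperk\"ahler structure, so it acts holomorphically and symplectically on all twistor fibers. As $q(\ell)>0$, the projection of $\ell$ to the space of the three K\"ahler forms is non-zero. Choosing the complex structure given by this projection, we may assume $\ell$ is of type $(1,1)$.

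The lattice $\Lambda=\ell^\perp\cap H^2(X_0,\ZZ)^G$ has signature $(2,s)$. By the local Torelli theorem, the equivariant deformations keeping $\ell$ of type $(1,1)$ are parametrized by a germ of the quadric $\{q=0\}\subset\PP(\Lambda_\CC)$. If $s=0$, then $\Lambda$ contains no non-zero $(1,1)$-class. If $s>0$, the quadric is irreducible and spans $\PP(\Lambda_\CC)$, so the same holds at a very general point of the germ. We obtain a deformation $X_1$ with $\Pic(X_1)^G=\ZZ\ell$.

Since $q(\ell)>0$, the manifold $X_1$ is projective by \cite{Hu1}. The sum of the $G$-translates of an ample class is ample and is a multiple of $\ell$. Finally, $X_1$ is equivariantly diffeomorphic to $X_0$.
\end{proof}

\section{K3 surfaces}

\subsection{Five symmetric models}
Each model is a K3 surface $S$ with an abelian group $G$ and invariant ample classes $h$, depending on an integer $k$. The symplectic groups which occur belong to Nikulin's classification \cite{Nikulin}; we only need the following equations.

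\medskip
\noindent\textbf{(A)} Let $S$ be the double cover $w^2=F(x,y)$ of $\PP^1\times\PP^1$, where $F$ is a general bilinear form in
$$(x_0^4+x_1^4,\ x_0^2x_1^2)\quad\textrm{and}\quad(y_0^4+y_1^4,\ y_0^2y_1^2).$$
This linear system has no base point, so the branch curve is smooth. Consider the involutions $x_1\mapsto-x_1$ and $x_0\leftrightarrow x_1$, the same two in $y$, and $w\mapsto-w$. They commute on $S$, because $w$ has bidegree $(2,2)$, and they generate $G=(\ZZ/2\ZZ)^5$. For $k\geq 1$, let $h$ be the pull-back of $\cO(1,k)$.

\medskip
\noindent\textbf{(B), (C)} Let $Y$ be a smooth toric surface and $A$ be an ample class with $(p-1)A=-K_Y$. Pull back a general section of $A$ by the map raising the Cox coordinates to the power $p$. We get a section $F$ of $pA$, with smooth zero locus by Bertini's theorem. The cyclic cover $S=\{w^p=F\}$ has trivial canonical bundle and $H^1(\cO_S)=0$, so it is a K3 surface. Multiplying the Cox coordinates and $w$ by $p$-th roots of unity gives a faithful action of $G=(\ZZ/p\ZZ)^3$.

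In model (B), we take $p=2$ and $Y$ the blow-up of $\PP^2$ at a point. The class $h$ is the pull-back of a line plus $k$ fibers of the ruling. In model (C), we take $p=3$ and $Y=\PP^1\times\PP^1$, and $h$ is the pull-back of $\cO(1,k)$. In both cases, $k\geq 1$.

\medskip
\noindent\textbf{(D)} Let $S\subset\PP^1\times\PP^2$ be given by
$$Q_0(s)\,(x_0^3+x_1^3+x_2^3)=Q_1(s)\,x_0x_1x_2,$$
with general binary quadrics $Q_0,Q_1$. It is smooth, being the base change of the Hesse pencil by a double cover branched at two smooth fibers. Let $\omega=e^{2\pi\mathrm{i}/3}$. The matrices
\begin{equation}\label{heis}
\sigma\colon x_j\mapsto x_{j+1}\quad\textrm{and}\quad\tau\colon x_j\mapsto\omega^jx_j
\end{equation}
have determinant one and fix the equation. They generate a symplectic action of $G=(\ZZ/3\ZZ)^2$. For $k\geq1$, let $h=\cO(k,1)$.

\medskip
\noindent\textbf{(E)} Let $S$ be the smooth quartic $x_0x_2(x_0^2+x_2^2)=x_1x_3(x_1^2+x_3^2)$. The maps $x_j\mapsto x_{j+1}$ and $x_j\mapsto\mathrm{i}^jx_j$ generate $G=(\ZZ/4\ZZ)^2$. The invariant function
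$$\frac{x_0^2+x_2^2}{x_1x_3}=\frac{x_1^2+x_3^2}{x_0x_2}$$
is a morphism $S\to\PP^1$, whose fibers are intersections of two quadrics. For $k\geq 0$, let $h$ be the hyperplane class plus $k$ fibers.

\medskip
In each model, denote by $f$ the fiber class which is multiplied by $k$ in the definition of $h$. We have
$$\begin{array}{c|ccccc}
 & \mathrm{(A)}&\mathrm{(B)}&\mathrm{(C)}&\mathrm{(D)}&\mathrm{(E)}\\ \hline
h^2/2 & 2k&2k+1&3k&3k+1&4k+2\\
h\cdot f&2&2&3&3&4
\end{array}$$

\begin{pro}
In all five models, the class $h$ is primitive.
\end{pro}

\begin{proof}
Assume $h$ is divisible by a prime $p$. Then $p$ divides $h\cdot f$, and $p^2$ divides $h^2/2$ since the intersection form is even. By the table, we are in model (A) with $p=2$ or in model (C) with $p=3$, and $p\mid k$. The pull-back of $\cO(1,0)$ is then divisible by $p$. But it is the class of a smooth connected curve of genus one, and such a class is primitive on a K3 surface \cite[Chapter 2]{Hu2}.
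\end{proof}

\begin{pro}\label{orbits}
Let $d\geq 2$. In each of the following cases, there is a polarized K3 surface of degree $2d$ with an abelian group of symplectic automorphisms preserving the polarization, whose orbits all have length divisible by $N$:
\begin{itemize}
\item $N=8$ and $d$ is even,
\item $N=2$ and $d$ is odd,
\item $N=3$ and $d\not\equiv2\bmod 3$.
\end{itemize}
\end{pro}

\begin{proof}
In models (A), (B), and (C), the kernel of the action of $G$ on $H^0(K_S)$ contains respectively $(\ZZ/2\ZZ)^4$, $(\ZZ/2\ZZ)^2$, and $(\ZZ/3\ZZ)^2$. In model (D), it is $(\ZZ/3\ZZ)^2$.

For a faithful symplectic action of $(\ZZ/p\ZZ)^r$, the stabilizer of a point embeds in $\mathrm{SL}_2(\CC)$ through the tangent space. Being abelian, it is cyclic, so its order is at most $p$. Thus, every orbit has length divisible by $p^{r-1}$. The table shows that these four models cover the required degrees.
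\end{proof}

\subsection{Index and Picard group}
\begin{proof}[Proof of Theorem \ref{K3}]
The cycle $c_2(T_X)$ has degree $24$. Moreover, we have $\chi(L)=d+2$ and $L^2=2d$. Proposition \ref{descent} then gives
$$v_2(\ind X)\leq1\ \textrm{ if $d$ is odd,}\qquad v_3(\ind X)=0\ \textrm{ if $d\equiv2\bmod 3$.}$$
Therefore, the index divides the number in the statement. The converse divisibility follows from Theorem \ref{congruence} and Proposition \ref{orbits}.

Over $\oK$, the cycles we have used are $c_2(T_X)$ and multiples of $L^2$. They are multiples of the Beauville--Voisin class by \cite{BV}, and an integral combination of them has degree $\ind(X)$. This proves (1).

Let $m$ be the order of $\beta(L)$, so that $\Pic(X)=\ZZ\cdot mL$. Applying Proposition \ref{descent} to $L$ and to $2L$, we see that $m$ divides $d+2$ and $2(4d+2)$. Hence it divides $\gcd(d+2,12)$.

For the converse, we use Remark \ref{commutator}. In model (A), the lifts to $h$ of the two involutions acting on $x$ have commutator $-1$, so that $2\mid m$ for even $d$. In models (D) and (E), the class $f$ is pulled back by an invariant map, hence it is linearized. The commutator on $h$ is then that of the two given matrices, which has order $3$ in (D) and $4$ in (E). Thus $3\mid m$ if $d\equiv1\bmod 3$, and $4\mid m$ if $d\equiv2\bmod4$.
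\end{proof}

\begin{exa}
A general K3 surface of degree $8$ is an intersection of three quadrics in $\PP^5$. Over the function field of the moduli space, only the multiples of $6L$ are line bundles, and every closed point has degree divisible by $24$.
\end{exa}

\section{Hyperk\"ahler fourfolds}
On a fourfold of $\mathrm{K3}^{[2]}$-type, write $c_i$ for the Chern classes of the tangent bundle. For $\lambda\in H^2$, we have
\begin{equation}\label{numbers}
\int c_4=324,\quad \int c_2^2=828,\quad \int c_2\lambda^2=30\,q(\lambda),\quad\int\lambda^4=3\,q(\lambda)^2,
\end{equation}
as well as $\chi(\cO)=3$ and $\chi(L)=\binom{d+3}{2}$, see \cite{EGL,Debarre}. In particular, $\ind(X)$ divides $\gcd(324,828)=36$.

\subsection{Hilbert squares}
\begin{pro}\label{hilb}
The index of $X$ is divisible by $3$. It is divisible by $4$ if $\gamma=1$, or if $\gamma=2$ and $d\equiv7\bmod8$.
\end{pro}

\begin{proof}
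Let $(S,h)$ and $G$ be given by Proposition \ref{orbits}, with $h^2=2d_0$ and $N\in\{3,8\}$. The induced action on $S^{[2]}$ is symplectic. An orbit of length $n$ in $S^{[2]}$ yields an invariant cycle of degree $2n$ on $S$. Hence $3\mid n$ if $N=3$, and $4\mid n$ if $N=8$.

We have $H^2(S^{[2]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta$, where $\delta$ is invariant and $q(\delta)=-2$. Since $H^2(S,\ZZ)$ is unimodular, we obtain the following primitive invariant classes:
\begin{itemize}
\item $h-j\delta$ with $j\in\{0,1\}$, of divisibility $1$ and square $2(d_0-j^2)$,
\item $2h-j\delta$ with $j\in\{1,3\}$, of divisibility $2$ and square $2(4d_0-j^2)$.
\end{itemize}
For $\gamma=1$, we need $d_0\in\{d,d+1\}$. One of these numbers is even, and one is not congruent to $2$ modulo $3$. For $\gamma=2$, we need $d_0=(d+j^2)/4$. If $d\equiv7\bmod8$, then $j=1$ makes $d_0$ even. To get $d_0\not\equiv2\bmod3$, we take $j=1$ if $d\equiv2\bmod 3$ and $j=3$ otherwise. In all these cases $d_0\geq2$. We conclude by Proposition \ref{ample} and Theorem \ref{congruence}.
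\end{proof}

\subsection{Lines on the Fermat cubic}
\begin{pro}\label{nine}
If $3$ divides $d$, then $9$ divides $\ind(X)$.
\end{pro}

\begin{proof}
Write $\phi(x)=x_0^3+x_1^3+x_2^3$ and consider
$$C=\{\phi=0\}\subset\PP^2,\qquad Y=\{\phi(x)+\phi(y)=0\}\subset\PP^5.$$
By \cite{BD}, the variety $F$ of lines in $Y$ is of $\mathrm{K3}^{[2]}$-type, and its Pl\"ucker class $g$ has square $6$ and divisibility $2$. Moreover, the Abel--Jacobi map identifies $H^4(Y,\ZZ)_{\mathrm{prim}}$ with $g^\perp$, changing the sign of the form.

Let the matrices $\sigma,\tau$ of \eqref{heis} act simultaneously on $x$ and on $y$, and let $z(x,y)=(\omega x,y)$. The automorphism $z$ appears in \cite{Namikawa}. These three matrices generate a subgroup $G\simeq(\ZZ/3\ZZ)^3$ of $\mathrm{PGL}_6(\CC)$. They have determinant one and fix the equation of $Y$, so they act trivially on $H^{3,1}(Y)$ and symplectically on $F$. The group $G/\langle z\rangle$ acts freely on $C$, by translations.

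\smallskip
First, we claim that no subgroup $H\subset G$ of order $9$ fixes a line of $Y$, so that all orbits in $F$ have length divisible by $9$. If $z\notin H$, then $H$ contains elements $\sigma z^i$ and $\tau z^j$. The commutator of these matrices is the scalar $\omega^{\pm1}$. On an invariant subspace of dimension two, its determinant would give $\omega^2=1$. If $z\in H$, an invariant line either lies in one of the planes $\{x=0\}$ and $\{y=0\}$, or meets both. The first case is impossible as $C$ is smooth. In the second case, the group $H/\langle z\rangle$ would fix a point of $C$. The claim follows.

\smallskip
Secondly, we construct invariant classes. Let $\widetilde Y$ be the blow-up of $Y$ along its two copies of $C$, with exceptional divisors $D_1,D_2$. It is the hypersurface
$$s^3\phi(x)+t^3\phi(y)=0$$
in a $\PP^1$-bundle over $\PP^2\times\PP^2$ with fiber coordinates $[s:t]$. It contains the restriction $\pi\colon P\to C\times C$ of this bundle as a divisor; let $\iota$ be the inclusion. On a fiber of $\pi$, the normal bundle of $P$ in $\widetilde Y$ is the kernel of $(s^3,t^3)\colon\cO^2\to\cO(3)$, of degree $-3$. Hence, for $u,u'\in H^1(C,\ZZ)\otimes H^1(C,\ZZ)$, we have
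$$(\iota_*\pi^*u)\cdot(\iota_*\pi^*u')=-3\,u\cdot u'.$$
These classes are $G$-invariant, since $G$ acts on $C\times C$ by translations. They are orthogonal to all classes restricted from the ambient bundle, because $u$ is orthogonal to the two hyperplane classes of $C\times C$. In particular, they are orthogonal to $\eta^2$, $\eta D_i$, and $D_i^2$, where $\eta$ is the hyperplane class of $Y$. By the blow-up formula, they lie in $H^4(Y,\ZZ)_{\mathrm{prim}}$. We thus obtain invariant classes $e,f\in g^\perp$ with
$$q(e)=q(f)=0\quad\textrm{and}\quad q(e,f)=3.$$

\smallskip
At last, we find an invariant primitive class of square $2d$ and divisibility $\gamma$. The saturation of $\ZZ e+\ZZ f$ in $H^2(F,\ZZ)$ is either this lattice or an even unimodular overlattice. It therefore has an isotropic basis $e',f'$ with $c:=q(e',f')\in\{1,3\}$. The class $e'+(d/c)f'$ is primitive of square $2d$. Its product with $f'$ is odd, so it has divisibility $1$.

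If $\gamma=2$, write $d=3+12j$ and set $\ell_\pm=g\pm2(e+jf)$. Both classes have square $2d$, and all their products with integral classes are even. Since $q(\ell_\pm,f)=\pm6$, only the primes $2$ and $3$ can divide them. As $g$ is primitive, neither is divisible by $2$, and at most one is divisible by $3$. Hence one of them is primitive of divisibility $2$.

We conclude by Proposition \ref{ample} and Theorem \ref{congruence}.
\end{proof}

\subsection{Rigid vector bundles}
For a vector bundle $E$ of rank $r$, we write
$$\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2,\qquad \ch(E)\,e^{-c_1(E)/r}=r+\kappa_2+\kappa_3+\kappa_4.$$
These classes only depend on the projective bundle $\PP(E)$, and $\kappa_2=-\Delta(E)/2r$. The following statement consists of the cases $r_0=2$ and $r_0=3$ of \cite[Theorem 1.4]{OG2}.

\begin{thm}[O'Grady]\label{OG}
Let $(X_0,L_0)$ be a general polarized fourfold of $\mathrm{K3}^{[2]}$-type with invariants $(2d,\gamma)$. Consider the two situations:
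\begin{itemize}
\item[(i)] $\gamma=2$, $d\equiv3\bmod8$, $r=4$, and $D=L_0$,
\item[(ii)] $\gamma=1$, $d\equiv1\bmod3$, $r=9$, and $D=3L_0$.
\end{itemize}
Up to isomorphism, there is a unique $L_0$-slope-stable vector bundle $E$ of rank $r$ with $c_1(E)=D$ and $\Delta(E)=\frac{r(r-1)}{12}c_2$. Moreover, the bundle $\End_0(E)$ of its traceless endomorphisms has no cohomology.
\end{thm}

Since $H^2(\End_0E)=0$, the bundle $\PP(E)$ extends to all small deformations of $X_0$. A very general one has no non-zero Hodge class in $H^2$, hence none in $H^6$, so that $\kappa_3=0$. Furthermore, the Riemann--Roch formula gives
$$3=\chi(\End E)=3r^2+\int\left(\frac r6\,\kappa_2c_2+\kappa_2^2+2r\kappa_4\right).$$
Using \eqref{numbers}, we obtain
\begin{equation}\label{kappa}
\kappa_2=-\frac{r-1}{24}\,c_2,\qquad\kappa_3=0,\qquad\int\kappa_4=\frac{(r-1)(21r-25)}{32\,r}.
\end{equation}

We also need the bundle of rank $9$ when $\gamma=2$. We obtain it by transporting projective bundles along twistor lines, a technique of Verbitsky and Markman \cite{Ve1,Markman}.

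\begin{pro}\label{transport}
Let $d\equiv1\bmod3$ and let $(X_0,L_0)$ be very general with invariants $(2d,2)$. There is a unique $L_0$-slope-stable vector bundle of rank $9$ with $c_1=3L_0$ and $\Delta=6c_2$. It satisfies \eqref{kappa}.
\end{pro}

\begin{proof}
Let $Z$ be a fourfold of $\mathrm{K3}^{[2]}$-type, $\theta$ be a K\"ahler class, and $w\in H^2(Z,\ZZ/9\ZZ)$. Denote by $\cS(Z,\theta,w)$ the set of isomorphism classes of $\theta$-stable holomorphic $\mathrm{PGL}_9$-bundles with $\Delta=6c_2$, whose obstruction to lifting to $\mathrm{SL}_9$ is $w$. We use three facts.
\begin{itemize}
\item A stable bundle has a unique Hermite--Einstein connection, and a Hermite--Einstein bundle is stable when its holonomy lies in no proper Levi subgroup \cite{AB}. If $\Delta$ is of type $(2,2)$ on all fibers of the twistor family of $\theta$, this connection is integrable and Hermite--Einstein on all of them \cite{Ve1}. This applies to $\Delta=6c_2$. Hence the sets $\cS$ of any two twistor fibers are in bijection, and the bijection preserves the underlying smooth bundles.
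\item If $\Pic(Z)=0$, every degree occurring in the definition of stability vanishes. Then $\cS(Z,\theta,w)$ does not depend on $\theta$.
\item Two marked manifolds with trivial Picard groups in the same deformation class are joined by a chain of twistor lines, which meet at manifolds with trivial Picard group \cite{Ve2}.
\end{itemize}
If $\Pic(Z)$ is generated by an ample class, a very general fiber of the twistor family of this class has trivial Picard group. Therefore, any two such polarized manifolds have their sets $\cS$ in bijection, when the classes $w$ correspond under parallel transport.

Choose a primitive class $\ell\in H^2(X_0,\ZZ)$ of positive square and divisibility $1$, with $\ell\equiv L_0\bmod3$. It exists because the divisibility only depends on $\ell$ modulo $2$. We have $q(\ell)/2\equiv1\bmod3$. By Proposition \ref{ample} for the trivial group, we can deform $X_0$ to a very general polarized fourfold $(X_1,L_1)$ with $L_1=\pm\ell$. After dualizing if the sign is negative, we get a bijection
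$$\cS(X_0,L_0,3L_0)\simeq\cS(X_1,L_1,3L_1).$$
On each side, $w$ is the reduction of an algebraic class, so every element is the projectivization of a unique vector bundle with determinant $3L_i$. The statement follows from case (ii) of Theorem \ref{OG}.
\end{proof}

\subsection{Computation of the index}
\begin{proof}[Proof of Theorem \ref{HK}]
By \eqref{numbers} and Propositions \ref{hilb} and \ref{nine}, we know that $ab\mid\ind(X)\mid36$. It remains to prove that $v_3(\ind X)\leq1$ when $3\nmid d$, and that $\ind(X)$ is odd when $\gamma=2$ and $d\equiv3\bmod8$.

If $d\equiv2\bmod3$, then $\chi(L)=\binom{d+3}2$ is prime to $3$ and $L^4=12d^2$. Proposition \ref{descent} gives $v_3(\ind X)\leq1$.

In the remaining cases, we use the rigid bundles. Through a suitable field isomorphism $\oK\simeq\CC$, the variety $\oX$ is identified with a very general complex fiber. The conditions on Chern classes in Theorem \ref{OG} and Proposition \ref{transport} can be read in \'etale cohomology, so these results hold for $\oX$. The resulting bundle $E$ is stable, hence simple, and its isomorphism class is Galois-invariant by uniqueness. Thus, Proposition \ref{descent} applies to $E_k=E\otimes L^{\otimes k}$ for all $k\in\ZZ$.

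Set $\lambda=c_1(E_k)/r$ and $y=2r\,q(\lambda)$. We have $\ch(E_k)=e^\lambda(r+\kappa_2+\kappa_4)$, hence
$$c_2(E_k)=\frac{r-1}{24}\left(12r\lambda^2+c_2\right).$$
From \eqref{numbers}, \eqref{kappa}, and the Riemann--Roch formula, we find
\begin{align*}
\chi(E_k)&=\frac{(y+5r+5)^2-4r}{32\,r},\\
\int c_2(E_k)\,c_2&=\frac32\,(r-1)(5y+23),\\
\int c_2(E_k)^2&=\frac{(r-1)^2}{16}\,(3y^2+10y+23).
\end{align*}

Assume $d\equiv1\bmod3$ and take $r=9$, so that $y=4d(3k+1)^2$. Since $(3k+1)^2$ takes the values $1,7,4$ modulo $9$, we can choose $k$ with $y\equiv4\bmod9$. Then
$$\chi(E_k)=\frac{(y+44)(y+56)}{288}$$
is prime to $3$, while $\int c_2(E_k)\,c_2=12(5y+23)$ is not divisible by $9$. Hence $v_3(\ind X)\leq1$.

Assume $\gamma=2$ and $d\equiv3\bmod8$, and take $r=4$, so that $y=d(4k+1)^2$. Since $(4k+1)^2$ takes the values $1,25,17,9$ modulo $32$, we can choose $k$ with $y\equiv19\bmod32$. Writing $y=3+8j$, we see that both numbers
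$$\chi(E_k)=\frac{(y+21)(y+29)}{128}\quad\textrm{and}\quad\int c_2(E_k)^2=9\,(12j^2+14j+5)$$
are odd. Hence $\ind(X)$ is odd.
\end{proof}

\begin{exa}
The variety of lines on the generic cubic fourfold has $(d,\gamma)=(3,2)$ and index $9$. The generic Debarre--Voisin fourfold \cite{DV} has $(d,\gamma)=(11,2)$ and index $3$. For the same two values of $d$ and divisibility one, the indices are $36$ and $12$.
\end{exa}

\end{document}
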